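# NONDEGENERATE ISOCHRONOUS COSMOLOGIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briscese and Calogero showed that a Friedmann–Robertson–Walker (FRW) cosmology can be mimicked, for an arbitrarily long time, by periodic solutions of Einstein's equations whose metric degenerates in every cycle. We remove the degeneracy. Any causal equation of state obeying the strict dominant energy condition, such as that of the ΛCDM model, can be kept unchanged on an arbitrary compact range of densities and continued so that *all* closed FRW solutions of sufficiently small curvature have the same period $T$ in proper time. Any sufficiently large $T$ may be assigned. The metrics are smooth, Lorentzian, globally hyperbolic and geodesically complete. The matter is an elastic medium with real subluminal sound speeds that obeys the weak energy condition. The dominant energy condition can be retained on a curvature range $[\kappa_1,\kappa_2]$ if and only if $\kappa_2<3\kappa_1$. Without energy conditions we also cover flat and open universes and find the exact set of possible periods. We then construct isochronous Mixmaster universes, and show that gravitational waves obstruct an extension to arbitrary inhomogeneous perturbations.

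*Keywords:* Cyclic cosmology; isochronous systems; relativistic elasticity; energy conditions.

## 1. Introduction

An autonomous dynamical system is called *isochronous* if all solutions issuing from an open set of initial data are periodic with one fixed period. Calogero and Leyvraz [1,2] proved that a very general many-body Hamiltonian can be replaced by an isochronous one which reproduces its motions over an arbitrarily long time. Observations of finite duration therefore cannot exclude isochrony.

Briscese and Calogero [3] carried this idea over to cosmology. They considered metrics $ds^2=b(t)^2dt^2-a(t)^2d\vec x^{\,2}$ with a periodic lapse $b$ of zero mean. Such a metric runs back and forth through a portion of a given FRW solution and may avoid its big bang. The method extends to any synchronous metric [3,4,5], but it has two costs. The metric is *degenerate* whenever $b=0$. Moreover, the period is inserted through the choice of $b$ and is not produced by the field equations.

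Later variants exchange the degeneracy for distributional sources [4] or for complex metrics [6]. In [7] the lapse changes sign dynamically, but the Einstein-frame metric still degenerates. In [6] it was concluded that, for real metrics, the equivalence principle forbids periodic changes of time and with them the construction of isochronous universes.

This leaves a question. Can ordinary general relativity, with smooth Lorentzian metrics and acceptable matter, be isochronous and yet reproduce a given cosmology exactly for as long as we wish? We show that it can.

*Remark 1.1.* A nondegenerate FRW solution is determined by its initial data and the matter law. We must therefore alter that law somewhere, as the Hamiltonian is altered in [1,2]. We alter it only outside an arbitrarily prescribed range of densities, and we leave Einstein's equations as they are. $\square$

Smooth oscillating universes have a long history. The closest precedent is the closed model with a negative cosmological constant and matter with $p=-2\rho/3$ [8], studied as the "simple harmonic universe" in [9,10]. It is isochronous, but it has no radiation or matter era. Whether a ΛCDM history fits into such a cycle is raised as a question in [9]. Cyclic models with more realistic epochs or with anisotropy appear in [11,12], without a common period, and the need for positive curvature is discussed in [13].

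We borrow two tools. One is the stabilization of negative pressure by shear rigidity [14,15,9]; a dark medium that passes from a fluid to a solid phase is also considered in [16]. The other is Abel's inversion of the period function of an oscillator [17,18]. The main task is to carry out this inversion around a prescribed cosmological history while respecting the energy conditions and causality.

Section 2 contains the constructions, isotropic and anisotropic. Section 3 establishes their global properties and two limitations which no choice of elastic matter can remove. Technical steps are collected in the Appendices.

## 2. Isochronous cosmologies with a nondegenerate metric

We set $c=8\pi G=1$. The matter is a minimally coupled, isotropic elastic medium [14,15]. Each element carries along its worldline a material metric and finitely many constant composition parameters $y$, such as abundances and entropy per particle. Rest-frame lengths differ from material lengths by three principal stretches $ae^{\beta_i}$ with $\sum_i\beta_i=0$, and the particle density is $a^{-3}$. The Lagrangian is minus the energy density

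$$\varrho=\rho(a,y)+\mu(a,y)\,|\beta|^2 . \tag{1}$$

Here $\mu$ is the shear modulus, and $\mu=0$ describes a perfect fluid.

Write $D=a\,\partial_a$. In an unsheared state the pressure $p$ satisfies

$$h\equiv\rho+p=-\tfrac13D\rho,\qquad c_s^2\equiv\frac{Dp}{D\rho}=-1-\tfrac13D\ln h . \tag{2}$$

The transverse and longitudinal sound speeds are [14,15]

$$c_T^2=\mu/h,\qquad c_L^2=c_s^2+\tfrac43c_T^2 . \tag{3}$$

We call the medium *causal* if $h>0$ and $c_T^2,c_L^2\in[0,1)$ in its unsheared states. This implies $-4/3<c_s^2<1$.

Let the material metric be $d\Sigma_\kappa^2$, the complete simply connected metric of constant curvature $\kappa$, and let

$$ds^2=dt^2-a(t)^2\,d\Sigma_\kappa^2 . \tag{4}$$

The field equations reduce to

$$\dot a^2=F(a,y)-\kappa,\qquad 2\ddot a=\partial_aF,\qquad F\equiv\tfrac13a^2\rho . \tag{5}$$

The initial data are $(a,\dot a,y)$, and they determine the constant $\kappa$. The matter law does *not* depend on $\kappa$ or on $t$. From (2) we obtain

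$$a^2h=2F-DF,\qquad a^2(\rho-p)=4F+DF,\qquad D(\rho-p)=-3h(1-c_s^2). \tag{6}$$

The cosmology to be mimicked is specified by a medium $(\rho_0,\mu_0)$, smooth near $I\times Y$. The *window* $I=[a_1,a_2]\subset(0,\infty)$ and the compact set $Y$ of compositions are arbitrary. We put $F_0=a^2\rho_0/3$. Two media that coincide on $I\times Y$ share every solution that stays in this range, whether or not it has any symmetry.

**Theorem 2.1.** *Let the given medium be causal, with $\rho_0>|p_0|$, on $I\times Y$. There is $\kappa_c>0$ with the following property. For every $\kappa_2\in(0,\kappa_c)$ and every sufficiently large $T$, there is a smooth medium (1), defined for $y\in Y$ and $0<a<a_{\max}(y)$, such that:*

*(i) it coincides with the given medium on $I\times Y$;*

*(ii) it is causal and has $\rho>0$, so it obeys the weak energy condition;*

*(iii) every solution of (5) with $0<\kappa\le\kappa_2$ and $y\in Y$ has least period $T$ and crosses the whole window twice per period.*

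*If $\kappa_1\in(\kappa_2/3,\kappa_2]$ is also prescribed, then for all sufficiently large $T$ one can further require:*

*(iv) $\rho>|p|$ along all solutions with $\kappa_1\le\kappa\le\kappa_2$.*

*If $\rho_0+3p_0<0$ at $a=a_2$, one can take $\kappa_c=\min_{I\times Y}F_0$.*

*Proof.* We suppress $y$, on which every step depends smoothly and uniformly.

*Step 1: a preliminary extension.* Appendix A defines $\kappa_c$ and proves the following. Whenever $0<\kappa_2<\kappa_*<\kappa_c$, there are numbers $0<a_0<a_1$ and $a_3>a_2$, and a smooth function $F_1$ on $(0,\infty)$ equal to $F_0$ near $I$, such that:

- (a) $h>0$ and $-4/3<c_s^2<1$ everywhere;
- (b) $F_1=Aa+Ba^2$ with $A>0$ for $a\le a_0$;
- (c) $F_1>\kappa_2$ for $a\ge a_0$, and $F_1=\kappa_*$ for $a\ge a_3$.

Fix such a $\kappa_*$, with $\kappa_*<3\kappa_1$ if (iv) is wanted. For $0\le\kappa\le\kappa_2$ the polynomial $Aa+Ba^2-\kappa$ has exactly one zero $a_-(\kappa)$ in $[0,a_0]$, and this zero is simple. It therefore continues smoothly to a neighborhood of $[0,\kappa_2]$. For $\kappa<0$ we use the same polynomial at negative $a$.

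*Step 2: equalizing the periods.* Put $\omega=\pi/T$ and $a_4=2a_3$. Take a fixed smooth function $\chi$ that vanishes for $a\le a_3$ and equals $1$ near $a_4$. Define

$$F=F_1-\chi(a)\,\omega^2a^2\qquad(a\le a_4),$$

$$\Delta(\kappa)=\int_{a_-(\kappa)}^{a_4}\frac{da}{\sqrt{F-\kappa}}-\int_0^{a_4}\frac{da}{\sqrt{\kappa_*-\kappa-\omega^2a^2}} . \tag{7}$$

The substitution $a=a_-+(a_4-a_-)u^2$ removes the only singularity of the integrands. Hence $\Delta$ is smooth on a fixed neighborhood of $[0,\kappa_2]$, and it stays bounded, with each of its derivatives, as $\omega\to0$.

Set $G(r)=\psi(r)\Delta(\kappa_*-r^2)$. The fixed cutoff $\psi$ equals $1$ on $[\sqrt{\kappa_*-\kappa_2},\sqrt{\kappa_*}]$ and is supported in a slightly larger interval. In particular $G=0$ on some $[0,r_0]$, with $r_0>0$ independent of $\omega$.

We use Abel's inversion in the following form. For smooth $W$,

$$X(z)=\frac2\pi\int_0^{\pi/2}z\sin\theta\;W(z\sin\theta)\,d\theta
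\quad\Longrightarrow\quad
\int_0^r\frac{X'(z)\,dz}{\sqrt{r^2-z^2}}=W(r). \tag{8}$$

For $W=r^k$ this is Wallis's identity, and the general case follows by polynomial approximation in $C^1$.

Apply (8) to $W=T/2-G$. Then

$$\omega X(z)=z+O(\omega)\ \text{ in }C^2[0,\sqrt{\kappa_*}],\qquad \omega X(z)=z\ \text{ for }z\le r_0 . \tag{9}$$

For small $\omega$ the function $X$ has a smooth increasing inverse $Z$. Put $a_{\max}=X(\sqrt{\kappa_*})$ and

$$F=\kappa_*-Z(a)^2\qquad(a_4\le a<a_{\max}).$$

Once $\omega a_4<r_0$, both definitions of $F$ give $\kappa_*-\omega^2a^2$ near $a_4$. So $F$ is smooth and positive.

Let $0<\kappa\le\kappa_2$ and $r=\sqrt{\kappa_*-\kappa}$. The set $\{F\ge\kappa\}$ is the single interval $[a_-(\kappa),X(r)]$. It contains $I$, and its endpoints are simple zeros of $F-\kappa$. The motion is therefore periodic, and by (7) and (8) its half-period is

$$\int_{a_-}^{X(r)}\frac{da}{\sqrt{F-\kappa}}=\Delta(\kappa)+\int_0^r\frac{X'(z)\,dz}{\sqrt{r^2-z^2}}=\frac T2 .$$

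This proves (iii).

*Step 3: energy conditions and sound speeds.* On $[a_3,a_4]$ we have $F=\kappa_*+O(\omega^2)$ in $C^2$. For $a\ge a_4$ use the bounded variable $\xi=\omega a$, so that $D=\xi\partial_\xi$. By (9), $F=\kappa_*-\xi^2+O(\omega)$ in $C^2$ with respect to $\xi$. Hence (6) gives, uniformly for $a\ge a_3$,

$$a^2h=2\kappa_*+O(\omega),\qquad D(a^2h)=O(\omega),\qquad a^2(\rho-p)=6F-2\kappa_*+O(\omega). \tag{10}$$

In this region $h>0$ and $c_s^2=-1/3+O(\omega)$. So property (a) holds everywhere for $F$.

Away from the window choose

$$\mu=\tfrac37\,h\,(1-c_s^2),\qquad\text{so that}\qquad c_T^2=\tfrac37(1-c_s^2),\quad c_L^2=\tfrac17(4+3c_s^2). \tag{11}$$

By (a), both squared speeds lie in $(0,1)$. In the neighborhood of $I$ where $\rho=\rho_0$, pass from (11) to $\mu_0$ by a smooth convex combination. Causality is preserved because (3) is affine in $\mu$. This proves (i) and (ii).

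Finally, let $\kappa_*<3\kappa_1$. By (10), $\rho>p$ at the maximal expansion of every solution with $\kappa_1\le\kappa\le\kappa_2$. By (6), $\rho-p$ decreases with $a$, so the inequality holds along the whole solution. This proves (iv). $\square$

Our first example is the ΛCDM model, treated as a comoving mixture:

$$\rho_0=\Lambda+Ma^{-3}+Ra^{-4},\qquad \mu_0=0 .$$

Here $y=(\Lambda,M,R)$ ranges over any compact set of positive values. One has $0<c_s^2<1/3$ and $\rho_0>|p_0|$, and the expansion accelerates at large $a$. The window may start at an arbitrarily high density and last arbitrarily long.

The inequality of the arithmetic and geometric means gives $F_0\ge(\Lambda M^2/4)^{1/3}$ on every window. With $a=1$ today, $\Lambda\simeq2.1H_0^2$ and $M\simeq0.9H_0^2$, the theorem therefore covers all positive curvatures up to about $0.75H_0^2$. The flat history is approached as $\kappa\to0$, with the same medium and the same $T$.

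*Remark 2.1.* In this example the threshold $\kappa_c=\min F_0$ is optimal whenever the minimum lies inside the window. At $\kappa=\kappa_c$ there is a nonconstant solution that tends to the Einstein static universe without leaving the window. No continuation of the matter law can make it periodic. $\square$

At a bounce, (6) gives $a^2h=2\kappa-DF<2\kappa$. Flat and open cycles must thus violate the null energy condition, as is well known. If this is accepted, the flat case treated in [3] is covered too, and the possible periods can be found exactly.

**Theorem 2.2.** *Let $\kappa_1\le\kappa_2<\min_{I\times Y}F_0$, with no restriction on signs. Let*

$$\tilde T=\max_{y\in Y}\int_I\frac{da}{\sqrt{F_0-\kappa_2}}$$

*be the longest time needed to cross the window. There is a smooth $\rho(a,y)$, equal to $\rho_0$ on $I\times Y$, for which all solutions with $\kappa\in[\kappa_1,\kappa_2]$ and $y\in Y$ have least period $T$, if and only if $T>2\tilde T$.*

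The proof is in Appendix B.

We now drop isotropy and consider the diagonal Bianchi IX, or Mixmaster, metrics [19]

$$ds^2=dt^2-a^2\sum_{i=1}^3e^{2\beta_i}(\sigma^i)^2 . \tag{12}$$

The $\sigma^i$ are left-invariant forms on $S^3$. The matter is comoving, and its material metric is the unit round metric $\sum_i(\sigma^i)^2$. With $V=a^3$, take the energy density

$$\varrho=\frac1{a^2}\sum_i\left(2e^{-2\beta_i}-e^{4\beta_i}\right)+\frac{\Phi(V)}{3V^2}+\frac{\Omega^2|\beta|^2}{2V^2}, \tag{13}$$

where the function $\Phi$ and the constant $\Omega$ are to be chosen. This is a smooth symmetric function of the stretches, so it defines an isotropic elastic medium. Up to $O(|\beta|^3)$ it has the form (1), with

$$\rho=\frac3{a^2}+\frac{\Phi}{3V^2},\qquad \mu=\frac{\Omega^2}{2V^2}-\frac4{a^2}. \tag{14}$$

The first term of (13) equals half the scalar curvature of the slices of (12). It cancels that curvature in the reduced action, which for Bianchi IX yields the full field equations [19]. With lapse $N$, the Lagrangian is

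$$\mathcal L=\frac1N\left(-\frac{\dot V^2}{3V}+\frac V2|\dot\beta|^2\right)-\frac NV\left(\frac\Phi3+\frac{\Omega^2}2|\beta|^2\right).$$

We vary, set $N=1$, and introduce a parameter $\zeta$ by $d\zeta=dt/V$. The result is

$$\frac{d^2\beta}{d\zeta^2}=-\Omega^2\beta,\qquad \dot V^2=\Phi(V)+E,\qquad 2\ddot V=\Phi'(V), \tag{15}$$

where $E=\frac32\left(|d\beta/d\zeta|^2+\Omega^2|\beta|^2\right)\ge0$ is conserved. Between two turning points of $V$, the variables $t$ and $\zeta$ advance respectively by

$$\tau_1(E)=\int\frac{dV}{\sqrt{\Phi+E}},\qquad \tau_2(E)=\int\frac{dV}{V\sqrt{\Phi+E}} . \tag{16}$$

Thus the whole metric has period $T$ if $\tau_1=T/2$ and $\Omega\tau_2=\pi q$ with $q$ a positive integer. We need *both* integrals to be independent of $E$.

**Theorem 2.3.** *(a) For every $T>0$ there is an analytic medium (13) for which every solution of the form (12) has period $T$. A nonempty open set of these solutions obeys the dominant energy condition and has real subluminal sound speeds.*

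*(b) Take any solution from Theorem 2.1(iii), and rescale $a$ so that $\kappa=1$. There is a medium (13) with an isotropic solution that has exactly the same history in the window, and such that all nearby solutions (12) have period $T$. They obey the weak energy condition, and the dominant one if the original solution has $\rho>|p|$. Their squared sound speeds are positive, but may exceed $1$.*

Part (b) is proved in Appendix C. Part (a) is our second example.

*Proof of (a).* The function $\varphi(z)=z/(1-e^{-z})$ is an increasing analytic diffeomorphism from $\mathbb R$ onto $(0,\infty)$, because $1/\varphi=\int_0^1e^{-zu}du$. It satisfies

$$\varphi(z)-\varphi(-z)=z,\qquad \ln\varphi(z)-\ln\varphi(-z)=z. \tag{17}$$

Define $\Phi$ and $\Omega$ by

$$V=V_0\,\varphi(z),\qquad \Phi=-b^2z^2,\qquad b=\pi V_0/T,\qquad \Omega=2qb .$$

For $E=0$ the solution is the Einstein static universe. For $E=b^2r^2>0$ the variable $z$ oscillates between $\pm r$, and (17) gives

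$$\tau_1=\frac{V_0}b\int_0^r\frac{dz}{\sqrt{r^2-z^2}}=\frac T2,\qquad \tau_2=\frac1b\int_0^r\frac{dz}{\sqrt{r^2-z^2}}=\frac\pi{2b}.$$

Hence every solution has period $T$, however anisotropic it is.

Now take $q=3$ and $V_0=\ell_0^3$, with $(2\pi\ell_0/T)^2=5/4$. Near $V_0$ we have $\Phi=-(2\pi/T)^2(V-V_0)^2+O((V-V_0)^3)$. At $V=V_0$, $\beta=0$, formulas (2), (3) and (14) give

$$\rho=\frac3{\ell_0^2},\qquad p=-\frac1{\ell_0^2},\qquad c_s^2=-\frac34,\qquad c_T^2=\frac{13}{16},\qquad c_L^2=\frac13 .$$

All the required inequalities are strict at this state. By continuity they hold along all solutions with small $E$, since these stay close to it. $\square$

## 3. Generalities on nondegenerate isochronous cosmologies

In all the spacetimes above, the shift $t\mapsto t+T$ is an isometry that advances each element of matter by the proper time $T$. The period is thus a geometric quantity.

These spacetimes are also geodesically complete. Along a geodesic, the norm of the spatial momentum covector with respect to the material metric is conserved. For (4) this is standard. For (12), the squared norm is the sum of the squared momenta of the three right-invariant Killing fields. The stretches are bounded above and away from zero. Hence, for an affine parameter $\lambda$, both $dt/d\lambda$ and the spatial velocity are bounded. On a bounded range of $\lambda$ the geodesic stays in a compact subset of the tangent bundle, so it can always be continued.

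Likewise, causal curves have bounded speed in the complete material metric, so the slices $t=\text{const}$ are Cauchy surfaces. Unlike the solutions of [3], ours are therefore globally hyperbolic. The closed ones escape the singularity theorems because their slices are compact and the strong energy condition fails.

We next show that the factor $3$ in Theorem 2.1(iv) cannot be improved by any equation of state, causal or not.

**Proposition 3.1.** *Let $F(a)$ be smooth, and let $0<\kappa_1<\kappa_2<F(a_1)$. Suppose that for every $\kappa\in[\kappa_1,\kappa_2]$ the solution of (5) through $a_1$ is positive and has least period $T$. If $p\le\rho$ at the maximal expansion of the solution with $\kappa=\kappa_1$, then $\kappa_2<3\kappa_1$.*

*Proof.* The turning points $a_\pm(\kappa)$ are reached in finite time, so they are simple zeros of $F-\kappa$. They therefore depend smoothly and monotonically on $\kappa$. Put $\kappa=\kappa_2-z^2$ and $\ell(z)=a_+-a_-$.

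Multiply the identity $T/2=\int da/\sqrt{F-k}$ by $(k-\kappa)^{-1/2}$, integrate over $k\in[\kappa,\kappa_2]$, and exchange the integrations. The inner integral is

$$\int_\kappa^{\min(F,\kappa_2)}\frac{dk}{\sqrt{(F-k)(k-\kappa)}} .$$

It equals $\pi$ if $F\le\kappa_2$, and $\pi-2\arctan(\sqrt{F-\kappa_2}/z)$ otherwise. Hence

$$\frac{\ell(z)}z=\frac T\pi+\frac2{\pi z}\int_{a_-(\kappa_2)}^{a_+(\kappa_2)}\arctan\frac{\sqrt{F-\kappa_2}}z\;da .$$

The right-hand side has negative derivative, so

$$0<z\frac{da_+}{dz}<z\frac{d\ell}{dz}<\ell<a_+ .$$

Differentiating $F(a_+)=\kappa_2-z^2$ now gives $DF(a_+)<-2z^2$. By (6), at $a_+$,

$$a^2(\rho-p)<4\kappa-2z^2=2(3\kappa-\kappa_2).$$

Taking $\kappa=\kappa_1$ proves the claim. $\square$

Finally we ask whether isochrony can survive inhomogeneous perturbations. Consider any smooth $T$-periodic closed FRW solution with an isotropic elastic medium, normalized to $\kappa=1$. Primes now denote derivatives with respect to conformal time $\eta$, whose period is $L=\int_0^Tdt/a$.

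Perturb the unit metric of $S^3$ by $u(\eta)H_{ij}$. Here $H_{ij}$ is a transverse traceless harmonic, with $\nabla^2H_{ij}=-(m^2-3)H_{ij}$ and $m=3,4,\dots$. The medium responds with the anisotropic stress $-\mu uH_{ij}$ [15]. The standard equation for gravitational waves [20] becomes

$$u''+2\frac{a'}au'+\left(m^2-1+2\mu a^2\right)u=0 .$$

The background satisfies $1+a''/a=a^2(\rho-3p)/6$. So $v=au$ obeys

$$v''+(m^2-Q)\,v=0,\qquad Q=\tfrac16a^2(\rho-3p-12\mu). \tag{18}$$

**Proposition 3.2.** *The following are equivalent:*

*(a) all these gravitational waves have period $T$;*

*(b) for every sufficiently large $m$, equation (18) has a nonzero $L$-periodic solution;*

*(c) $L\in2\pi\mathbb Z$, and $12\mu=\rho-3p$ throughout the cycle.*

*Proof.* The implications (c)⇒(a)⇒(b) are immediate. Assume (b), and put

$$w=m-\frac Q{2m}+\frac{Q''-Q^2}{8m^3}.$$

The functions $w^{-1/2}\exp(\pm i\int w\,d\eta)$ solve $v''+Kv=0$ exactly, where

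$$K=w^2+\frac{w''}{2w}-\frac34\left(\frac{w'}w\right)^2=m^2-Q+O(m^{-4}).$$

In the variables $(v,v'/m)$, the propagators of this equation and of (18) are bounded on $[0,L]$ uniformly in $m$. Their generators differ by $O(m^{-5})$, and hence so do their monodromy matrices.

The monodromy of the comparison equation is conjugate to a rotation, by matrices that are uniformly bounded together with their inverses. The rotation angle is

$$\Theta_m=\int_0^Lw\,d\eta=mL-\frac1{2m}\int_0^LQ\,d\eta-\frac1{8m^3}\int_0^LQ^2\,d\eta .$$

By (b) the true monodromy fixes a nonzero vector. Therefore $\operatorname{dist}(\Theta_m,2\pi\mathbb Z)=O(m^{-5})$.

Since $\Theta_{m+1}-\Theta_m\to L$, we obtain $L\in2\pi\mathbb Z$. The term of order $m^{-1}$ must then vanish, and after it the term of order $m^{-3}$. Thus $\int_0^LQ^2d\eta=0$, which proves (c). $\square$

The proposition applies equally to any multiple of $T$. In a ΛCDM epoch $\mu=0$, while $\rho-3p=4\Lambda+Ma^{-3}>0$. Hence, whichever elastic medium completes a closed cycle, infinitely many gravitational-wave harmonics fail to recur with it. Exact agreement with ΛCDM and isochrony under all perturbations are incompatible already at linear order.

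## 4. Conclusions

The phenomenon found in [3] does not require degenerate metrics. An autonomous, causal matter law obeying the weak energy condition can agree with ΛCDM on any compact range of densities and yet give all closed FRW universes of moderate curvature the same proper period. The obstruction noted in [6] therefore concerns only the method of periodic changes of time.

The dominant energy condition permits a curvature ratio below $3$ and no more. Without energy conditions, the possible periods are exactly those exceeding twice the longest crossing time of the window. Isochrony also extends to Mixmaster universes.

These results have limits. The media are manufactured, and we offer no microscopic model for them. We make no claim of stability; strongly oscillating universes are known to have growing modes [9]. In Theorem 2.3(b) the medium is adapted to one background, is rigid inside the window, and may be superluminal. Whether Mixmaster isochrony can be combined with both causality and a realistic history remains open.

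## Appendix A: The preliminary extension

By (2), property (a) of Step 1 means $h>0$ and $-6<D\ln h<1$. All cutoff functions below take values in $[0,1]$ and are constant near the ends of their transition intervals. Since $Y$ is compact, these intervals can be chosen independently of $y$.

*To the right of the window.* Put $\epsilon=3h/(2\rho)$. Then

$$D\ln F=2-2\epsilon,\qquad D\ln h=D\ln\epsilon-2\epsilon .$$

So any positive continuation of $\epsilon$ defines a positive continuation of $F$, and (a) becomes

$$2\epsilon-6<D\ln\epsilon<2\epsilon+1 . \tag{19}$$

The given function $\epsilon_0$ satisfies (19). It also satisfies $0<\epsilon_0<3$, because $\rho_0>|p_0|$. Hence the interval allowed by (19) contains $0$ as well as $D\ln\epsilon_0$. We continue in three stages.

First, on a short interval after $a_2$, set $D\ln\epsilon=\chi\,D\ln\epsilon_0$, with $\chi$ falling from $1$ to $0$. If the interval is short enough, $\epsilon$ stays close to $\epsilon_0$ and (19) holds. At its end $\epsilon$ is a constant $\epsilon_1(y)\in(0,3)$.

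Second, set $\ln\epsilon=\chi\ln\epsilon_1$, with a new cutoff $\chi$ falling from $1$ to $0$ over a long interval of $\ln a$. Then $\epsilon$ stays between $\epsilon_1$ and $1$, and $D\ln\epsilon$ is as small as we like. So (19) holds. At the end $\epsilon=1$, and $F$ is a constant $\bar F(y)$.

Define $\kappa_c>0$ as the minimum of $F$ over $y\in Y$ and over all $a$ from $a_1$ to this point. If $\rho_0+3p_0<0$ at $a_2$, then $\epsilon_0(a_2)<1$, and we can keep $\epsilon\le1$ through both stages. In that case $F$ does not decrease after $a_2$, and $\kappa_c=\min_{I\times Y}F_0$.

Third, given $\kappa_*<\kappa_c$, set $\ln F=\chi\ln\bar F+(1-\chi)\ln\kappa_*$. Here $\chi$ is a fixed profile falling from $1$ to $0$, stretched over a length $S$ in $\ln a$. Then $\epsilon=1+O(S^{-1})$ and $D\ln\epsilon=O(S^{-2})$, so (19) holds for large $S$. Throughout this stage $F\ge\kappa_*$, and $F=\kappa_*$ from some $a_3$ onward.

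*To the left of the window.* On a short interval $[a_0,a_1]$ set

$$D\ln h=\chi\,D\ln h_0-(1-\chi),$$

with $\chi$ rising from $0$ to $1$. For $a\le a_0$ set $D\ln h=-1$. Recover $h$ and then $\rho$ from their values at $a_1$, using $D\rho=-3h$.

Property (a) holds by convexity, and $F>\kappa_2$ on $[a_0,a_1]$ if this interval is short. For $a\le a_0$ we obtain $h=A/a$ with $A>0$. Hence $\rho=3A/a+3B$ and $F=Aa+Ba^2$. This establishes (a)–(c). $\square$

## Appendix B: Proof of Theorem 2.2

A periodic solution crosses $I$ twice per period. It also spends a positive time outside $I$, because $\dot a\ne0$ at both ends of $I$. So $T>2\tilde T$ is necessary.

Conversely, let $4\delta=T/2-\tilde T>0$, and choose $\kappa_*\in(\kappa_2,\min F_0)$. Write $\kappa=\kappa_*-r^2$, so that $r$ ranges over an interval $[r_1,r_2]$ with $r_1>0$. Choose $a_0<a_1$ and $a_3>a_2$ close to $I$, and a large slope $S$ with $a_0>r_2^2/S$. Using cutoffs, extend $F_0$ smoothly so that:

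- $F=\kappa_*+S(a-a_0)$ for $a\le a_0$;
- $F\ge(\kappa_*+\kappa_2)/2$ on $[a_0,a_3]$;
- $F=\kappa_*-[\pi(a-a_3)/(2\delta)]^2$ near $a_3$.

The time from the bounce to $a_3$ is $2r/S+t_*(r)$, where

$$t_*(r)=\int_{a_0}^{a_3}\frac{da}{\sqrt{F-\kappa_*+r^2}}$$

decreases with $r$. We can arrange that $t_*\le\tilde T+\delta$ and $4r_2/S\le\delta$. Then $W=T/2-2r/S-t_*$ satisfies

$$W\ge2\delta,\qquad (rW)'=\frac T2-t_*-rt_*'-\frac{4r}S\ge2\delta\qquad\text{on }[r_1,r_2].$$

Extend $rW$ smoothly to $[0,r_2]$, with positive derivative and with $rW=\delta r$ near $0$. To do this, use cutoffs to join the prescribed derivatives, within narrow neighborhoods of $0$ and $r_1$, to a constant in between. Matching the value at $r_1$ fixes that constant as a positive smooth function of $y$.

The function $X$ given by (8) then has $X'>0$, and $X=2\delta z/\pi$ near $0$. Therefore $F(a_3+X(z))=\kappa_*-z^2$ continues $F$ smoothly up to $z=r_2$. Beyond that point we continue it as a decreasing function. By (8), the time from $a_3$ to the turnaround is $W(r)$. Every half-period thus equals $T/2$, and $\rho=3F/a^2$ is the required law. $\square$

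## Appendix C: Proof of Theorem 2.3(b)

The given solution obeys $\dot V^2=\Phi_0(V)$, where $\Phi_0=3V^2\rho-9a^4$. It oscillates between two simple zeros of $\Phi_0$, both outside the window.

For $|u|\le u_0$, with $u_0$ small, let $V_\pm(u)$ be the nearby roots of $\Phi_0=-u$. Put

$$w_1=V_+-V_-,\qquad w_2=\ln(V_+/V_-).$$

This change of variables has the smooth inverse $V_-=w_1/(e^{w_2}-1)$, $V_+=V_-+w_1$. So $w_1$ and $w_2$ can be modified independently.

The integrals (16) for $\Phi_0$ are smooth near $E=0$, and $\tau_1(0)=T/2$. Each $\tau_j(E)$ is the sum of a contribution from the region $\Phi_0\ge u_0$ and the term

$$\int_{-u_0}^E\frac{w_j'(u)\,du}{\sqrt{E-u}} .$$

Let $\chi$ equal $1$ on $[-1,1]$ and have support in $(-2,2)$. For $0<2\delta<u_0$ define

$$g_j(E)=\chi(E/\delta)\,[\tau_j(0)-\tau_j(E)],\qquad d_j(u)=\frac1\pi\int_{-\infty}^u\frac{g_j(E)\,dE}{\sqrt{u-E}} .$$

The derivative $d_j'$ is given by the same integral with $g_j'$ in place of $g_j$. The functions $g_j$ and $g_j'$ are bounded independently of $\delta$ and are supported in an interval of length $4\delta$. Hence $d_j=O(\sqrt\delta)$ in $C^1$, and $d_j=0$ for $u\le-2\delta$. Exchanging integrations gives

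$$\int_{-\infty}^E\frac{d_j'(u)\,du}{\sqrt{E-u}}=g_j(E). \tag{20}$$

Replace $w_j$ by $w_j+d_j$. For small $\delta$ the new branches $V_\pm(u)$ still have nonvanishing derivatives. They define a smooth function $\Phi$ through $\Phi(V_\pm(u))=-u$, and we keep $\Phi=\Phi_0$ in the central region. Thus $\Phi=\Phi_0$ wherever $\Phi_0\ge2\delta$, which includes the window, and $\Phi-\Phi_0=O(\sqrt\delta)$ in $C^1$.

By (20), the new integrals (16) equal $\tau_1(0)$ and $\tau_2(0)$ for all $0\le E<\delta$. With $\Omega=\pi q/\tau_2(0)$, all these solutions have period $T$. They fill a neighborhood of the isotropic orbit in the space of initial data (12) that satisfy the constraint.

At $\beta=0$ the density and pressure involve only $\Phi$ and $\Phi'$. So for small $\delta$ the strict energy inequalities of the given solution persist along the new isotropic orbit. By (3) and (14), a large integer $q$ makes $c_T^2$ and $c_L^2$ positive along this compact orbit. All these strict inequalities then persist, by continuity, for sufficiently small $E$. $\square$
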